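\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}
\title{Exponentially accurate analytic formulae, with error bounds,
for the spectra of perturbations from inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Explicit bounds are derived, at every order, for the error of the slow roll expansion of the scalar and gravitational wave spectra. The behaviour of the expansion at large order is found, and formulae are given which remove its leading divergence. For quadratic inflation with $N_*$ e-folds remaining, the usual expansion about $-k\eta=1$ stalls at $e^{-N_*}$, the expansion about $aH=k$ reaches $e^{-2N_*}$, and one extra double integral gives $e^{-3N_*}$, all up to powers of $N_*$.
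\end{abstract}

\section{Introduction}

Models of inflation are usually compared with observation through the slow roll expansion of the scalar and gravitational wave spectra, so one would like to know how close this expansion comes to the true spectra. Stewart and Lyth \cite{sl} found the first correction. The second \cite{gs,llms} and third \cite{cgs,ar,bg} followed, and Giar\`e \cite{giare} has now given the terms of arbitrary order, evaluating them up to the tenth. These results are formal. They do not bound what is left out, or say whether more terms bring one closer to the answer.

This lack of error control has long been criticized \cite{wms,habib}. Bounds exist for the uniform approximation \cite{habib}, but that is a different expansion, whose error at fixed order does not vanish in the de Sitter limit. For the terms linear in the departure from de Sitter space there is a generating function \cite{gsr}, from which Motohashi and Hu \cite{mh} obtained a convergence criterion. The slow roll series for the background, which is a separate problem, is studied in \cite{lpb,alvarez}.

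Here we treat the full nonlinear series. For either spectrum it has the form
\be
\ln\frac{P}{P_0}\sim c_1+c_2+\cdots,\qquad
P_0=\left(\frac{H^2}{2\pi\dot\phi}\right)^2\ \mbox{or}\ \left(\frac{H}{2\pi}\right)^2 ,
\label{series}
\ee
where $c_n$ has degree $n$ in the Hubble flow parameters and everything is evaluated at $aH=k$. For a background which is analytic and slowly rolling within $N$ e-folds of horizon exit, we show that for every $M\ge1$
\[
\Bigl|\ln\frac{P}{P_0}-\sum_{n<M}c_n\Bigr|\le4\rho^M+12\sqrt M\,h\,\frac{M!}{(2N)^M}.
\]
The precise assumptions, and the background constants $\rho$ and $h$, are given in Section 2. We also find the part of $c_n$ responsible for the factorial, show that the factor $2N$ cannot be improved, and obtain two formulae which go beyond the resulting limit on the accuracy. To our knowledge none of these results has appeared before.

\section{Notation}

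We put $c=\hbar=8\pi G=1$. Dots refer to cosmic time and $\eta$ is conformal time. Fix a wavenumber $k$, let $s$ be the number of e-folds since $aH=k$, and write derivatives with respect to $s$ as subscripts. Define
\be
\eps=-\frac{\dot H}{H^2},\qquad \delta=\frac{\ddot\phi}{H\dot\phi},\qquad x=\frac{k}{aH}.
\ee
For the curvature perturbation let $z=a\dot\phi/H$ and $\kappa=\eps_s/\eps=2(\eps+\delta)$. For gravitational waves, normalized as in \cite{sl}, let $z=a$ and $\kappa=0$. In both cases the mode function $f$ obeys \cite{mfb}
\be
f_{ss}+(3-\eps+\kappa)f_s+x^2f=0,\qquad x_s=-(1-\eps)x,\qquad x(0)=1 .
\label{mode}
\ee
We shall work with
\be
v=\frac{if_s}{xf},\qquad g=\frac{f_s}{x^2f},\qquad w=v|_{s=0}=ig|_{s=0}.
\ee
The vacuum mode, $zf\to e^{-ik\eta}/\sqrt{2k}$, is specified by $v\to1$ as $x\to+\infty$ and by the Wronskian condition $|f|^{-2}=2kz^2\re v$. The spectrum $P=k^3|f|^2/2\pi^2$ at the time $s=T$ is therefore given exactly by
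\be
\ln\frac{P}{P_0}=-\ln\re w+2\re\int_0^Tx^2g\,ds .
\label{exact}
\ee

The slow roll expansion is generated by the replacement
\be
\eps(s)\to\lambda\eps(\lambda s),\qquad\kappa(s)\to\lambda\kappa(\lambda s),
\label{scale}
\ee
which multiplies every Hubble flow parameter at $s=0$ by $\lambda$. One solves (\ref{mode}) order by order in $\lambda$, imposing the vacuum condition and taking $T\to\infty$ at each order. Then $c_n$ is the coefficient of $\lambda^n$ in (\ref{exact}), and we call that in $w$ by $w_n$. Thus $c_0=0$, and the result of \cite{sl} is
\be
c_1=(2-\ln2-\gamma_E)(2\eps+\kappa)-2\eps .
\ee

Our assumptions are the following.
\begin{itemize}
\item[(A)] $\eps$ and $\kappa$ are analytic on the complex disc $|s|\le N$, and $|\eps|+|\kappa|\le m$ there.
\item[(B)] As functions of $x$ they are analytic for $\re x\ge1$, where
\be
|\eps|+|\kappa|\le\tfrac13 .
\label{third}
\ee
\item[(C)] $T\ge N$, and (\ref{third}) holds for real $s$ between $N$ and $T$.
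\end{itemize}
Assumption (B) is used only to identify the vacuum. It holds whenever $\eps$ and $\kappa$ are analytic and obey (\ref{third}) for $\re s\le3$. To see this, integrate $ds/d\ln x=-1/(1-\eps)$ first along imaginary $\ln x$, which keeps $|s|\le3\pi/4$, and then along real $\ln x$, which lowers $\re s$. Section 4.4 derives (A) and (B) from conditions on the potential.

Finally we define
\be
A(s)=\exp\int_0^s(\kappa-\eps)\,ds',\qquad B(s)=\exp\int_0^s(\kappa+\eps)\,ds',
\ee
so that $x^2=e^{-2s}B/A$, and
\be
\rho=\max\Bigl(3m,\frac6N\Bigr),\qquad
h=\max_{|s|\le N}\max\Bigl(\Bigl|\frac BA\Bigr|,\frac1{|A|}\Bigr)\ge1 .
\ee
We shall also need the integral
\be
I(T)=-2\int_0^Tds\,\frac{e^{-3s}}{A(s)}\int_0^sds'\,e^{s'}B(s').
\label{I}
\ee
Apart from its limits and normalization, this is the $k^2$ term of the long wavelength expansion \cite{lswl}. Under (\ref{scale}), $A$ and $B$ become $A(\lambda s)$ and $B(\lambda s)$. Expanding in $\lambda$, and integrating over $s'$ and $s-s'$ from $0$ to $\infty$, gives the slow roll coefficients of $I$,
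\be
I_n=-\frac1{3\cdot2^n}\sum_{j=0}^n\Bigl(\frac23\Bigr)^j
\partial_s^{\,n-j}\bigl(B\,\partial_s^{\,j}A^{-1}\bigr)\Big|_{s=0}.
\label{In}
\ee

\section{The Calculation}

The plan is to compute the spectrum using only the background within $L$ e-folds of horizon exit. The result is analytic in $\lambda$ for $|\lambda|<N/L$, and it changes by an exponentially small amount when $L$ is increased. That exponentially small differences between analytic functions lead to factorial bounds is the idea behind the Ramis--Sibuya theorem \cite{balser}. We prove the version needed here. We begin with estimates which hold for any complex $\eps$ and $\kappa$ obeying (\ref{third}).

Inside the horizon, put $\zeta=-ix$. Then (\ref{mode}) becomes
\be
(1-\eps)\frac{dv}{d\zeta}=\frac{2+\kappa}{\zeta}\,v+v^2-1 .
\label{ric}
\ee
The de Sitter vacuum is $v=\zeta/(1+\zeta)$, so $w_0=(1-i)/2$. We follow the line $x=1+i\xi$, $\xi\ge0$, on which $\zeta=\xi-i$, and use a prime for $d/d\xi$. The deviation $D=v-\zeta/(1+\zeta)$ obeys
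\be
(1-\eps)D'=\Bigl(\mu+\frac\kappa\zeta+D\Bigr)D+\frac{\kappa}{1+\zeta}+\frac{\eps}{(1+\zeta)^2},
\qquad\mu=2+\frac2{\zeta(1+\zeta)} .
\label{D}
\ee
Let $u=1/(1+\xi)$. Then $|\zeta|\ge1$, $|1+\zeta|\ge1/u$ and $|1+\zeta|^2\ge2/u$. In particular $|\mu-2|\le\sqrt2$, so $|\im\mu|\le\re\mu$. Also
\be
\re\mu=2+\frac{2\xi}{1+\xi^2}-\frac{2(1+\xi)}{1+(1+\xi)^2}\ge2-u,
\ee
because the middle expression is at least $1+\xi$ for $\xi\le1$ and at least $2$ for $\xi\ge1$. The phase $\omega=|1-\eps|/(1-\eps)$ has $|\im\omega|\le|\eps|$ and $\re\omega\ge1-|\eps|^2$. Therefore
\be
\re(\omega\mu)\ge(2-u)\bigl(1-\tfrac43|\eps|\bigr).
\ee
At a point where $|D|=u/4$, (\ref{D}) now gives
\begin{align}
|1-\eps|\Bigl(\ln\frac{|D|}{u}\Bigr)'
&\ge u(1-|\eps|)+(2-u)\bigl(1-\tfrac43|\eps|\bigr)-|\kappa|-\tfrac14-4|\kappa|-2|\eps|\nonumber\\
&\ge\tfrac74-5(|\eps|+|\kappa|)>0 .
\end{align}
Thus a solution which satisfies
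\be
|D|\le u/4
\label{tube}
\ee
at some $\xi=\Xi$ does so for all $0\le\xi\le\Xi$. In particular $|w-w_0|\le\frac14$, and so $|w|<1$. The difference $\Delta$ of two such solutions obeys $(1-\eps)\Delta'=(\mu+\kappa/\zeta+D_1+D_2)\Delta$. Hence
\be
(\ln|\Delta|)'\ge\tfrac34\bigl[\tfrac59(2-u)-\tfrac12u\bigr]\ge\tfrac34(1-u)\ge0,
\label{rate}
\ee
\be
|\Delta(0)|\le E\,|\Delta(\Xi)|,\qquad E=\bigl[(1+\Xi)e^{-\Xi}\bigr]^{3/4}.
\label{contract}
\ee

Under (B), the vacuum satisfies (\ref{tube}). Indeed, by (\ref{rate}) the solutions with $D(\Xi)=0$ converge as $\Xi\to\infty$ to a solution obeying (\ref{tube}) for all $\xi$. Continue it from $x=1+i(b-1)$, where $|v-1|\le5/(4b)$, along a straight segment to a large real value $x=b$. On this segment $\zeta=-ib+\tau e^{i\pi/4}$ with $\tau$ decreasing to zero, and $|\zeta|\ge b/\sqrt2$. Also $\re(\omega e^{i\pi/4})>0.4$. At a point where $|v-1|=5/b$, (\ref{ric}) gives
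\be
|1-\eps|\frac{d|v-1|}{d\tau}\ge\frac{4-7\sqrt2/3}{b}-O(b^{-2})>0 .
\ee
Therefore $|v-1|\le5/b$ at $x=b$, and $v\to1$ along the real axis. No other solution has this limit, since replacing $f$ by $\alpha f+\beta\bar f$ changes $v$ by at least $2|\beta|\re v/(|\alpha|+|\beta|)$.

Outside the horizon we take $s$ real and positive, and use
\be
g_s=-(1+\eps+\kappa)g-1-x^2g^2,\qquad|g(0)|<1 .
\label{g}
\ee
Let $X=|x|$, so that $X_s=-(1-\re\eps)X$ and $X\le e^{-2s/3}$. At a point where $|g|=3-2X$,
\begin{align}
(|g|+2X)_s&\le-2-(3-2X)\re\kappa-(3-4X)\re\eps+X^2(3-2X)^2\nonumber\\
&\le-1-\tfrac23X+X^2(3-2X)^2 .
\end{align}
This is negative, because $X(3-2X)$ is at most $1$ for $X\le\frac12$ and never exceeds $\frac98$. Therefore, for as long as (\ref{third}) holds,
\be
|g|\le3-2X,\qquad\int|x^2g|\,ds\le\tfrac32\int_0^1X(3-2X)\,dX=\tfrac54 .
\label{gb}
\ee
For two such solutions, $x^2(g_1-g_2)$ has logarithmic derivative $-3+\eps-\kappa-x^2(g_1+g_2)$, and so
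\be
\int|x^2(g_1-g_2)|\,ds\le\tfrac38e^{5/2}|g_1(0)-g_2(0)|\le5|g_1(0)-g_2(0)| .
\label{lip}
\ee
Now let $\hat g$ solve (\ref{g}) without its last term, with $\hat g(0)=0$. Then $I(T)=2\int_0^Tx^2\hat g\,ds$. Since $|\hat g|\le\frac32(1-e^{-2s/3})$, we have $|I|\le\frac34$. Moreover
\be
e^{3s}Ax^2(g-\hat g)=g(0)-\int_0^se^{3s'}Ax^4g^2\,ds' ,
\ee
and $|e^{3s}Ax^4|=\exp\re\int_0^s(\kappa+3\eps-1)\,ds'\le1$. Therefore
\be
|x^2(g-\hat g)|\le(1+9s)\,e^{-3s}/|A| .
\label{sub}
\ee

We now apply these estimates to the scaled background (\ref{scale}), assuming only (A). Take $L\ge\rho N$ and complex $\lambda$ with $|\lambda|\le N/L$. Then $L\ge6$ and $m|\lambda|\le\frac13$, so the scaled background is analytic and obeys (\ref{third}) for $|s|\le L$. On the line $x=1+i\xi$ we have $|s'|\le\frac32(1+\xi^2)^{-1/2}$, so $s$ stays in this disc up to
\be
\Xi=\sinh(2L/3).
\ee
Let $W(L,\lambda)$ be the value of $v$ at $\xi=0$ for the solution with $D(\Xi)=0$, and continue this solution to $s=L$ using (\ref{g}). Writing $\Phi^*(\lambda)=\overline{\Phi(\bar\lambda)}$, define
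\be
F(L,\lambda)=-\ln\frac{W+W^*}2+\int_0^L\bigl[x^2g+(x^2g)^*\bigr]ds .
\ee
For real $\lambda$ this has the form (\ref{exact}). The argument of the logarithm lies within $\frac14$ of $\frac12$, so $F$, like $W$, is analytic in $\lambda$. Let $G(L,\lambda)$ be $F(L,\lambda)$ minus the value of $I(L)$ for the scaled background. From (\ref{tube}) and (\ref{gb}),
\be
|W-w_0|\le\tfrac14,\qquad|F-\ln2|\le\ln2+\tfrac52<3.2,\qquad|G-\ln2|<4 .
\label{size}
\ee

Increasing $L$ moves both ends of the path. At the early end $|D'|\le1/(2|1+\zeta|)$ and $d\Xi/dL\le\frac23|1+\zeta|$, so (\ref{contract}) gives
\be
|\partial_LW|\le E/3 .
\label{dW}
\ee
Here $E\le1.05\,e^{-3L}$, since this is true at $L=6$, where $\Xi=27.29$, and $Ee^{3L}$ decreases from there on. By (\ref{lip}), changing $W$ and $W^*$ by at most $\Delta$ changes $F$ by at most $(4+10)\Delta$. The early end thus contributes less than $5e^{-3L}$ to $|\partial_LF|$. The late end is bounded by (\ref{gb}) and (\ref{sub}), with $|x|^2\le he^{-2L}$. Therefore
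\begin{align}
|\partial_LF|&\le6he^{-2L}+5e^{-3L}\le7he^{-2L},\label{dF}\\
|\partial_LG|&\le2h(1+9L)e^{-3L}+5e^{-3L}\le20hLe^{-3L}.\label{dG}
\end{align}

Next we convert these into bounds on Taylor series. Let $\Phi$ stand for $W$, $F$ or $G$, let $K$ be its bound in (\ref{size}), and let $J(L)$ be its bound in (\ref{dW})--(\ref{dG}). Cauchy's inequality, applied to $\Phi(\rho N,\lambda)$ and to $\partial_L\Phi$, shows that the coefficient of $\lambda^n$ in $\Phi$ has a limit $\Phi_n$ as $L\to\infty$, with
\be
|\Phi_n|\le K\rho^n+\int_{\rho N}^\infty J(L)\Bigl(\frac LN\Bigr)^ndL\qquad(n\ge1).
\label{coef}
\ee
Consider any function $\psi=\sum\psi_n\lambda^n$ bounded by $J$ for $|\lambda|<R$. Parseval's identity gives $\sum|\psi_n|^2R^{2n}\le J^2$, so its first $M$ terms sum to at most $\sqrt M\,J$ in that disc. At $\lambda=1$ we then have the following. If $R\le1$, the first $M$ terms sum to at most $\sqrt M\,JR^{-M}$. If $R>1$, the remaining terms sum to at most $(1+\sqrt M)JR^{-M}$ by Schwarz's lemma, and also to at most $JR^{-M}(1-R^{-2})^{-1/2}$ by the Cauchy--Schwarz inequality.

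Suppose $\rho\le\frac12$. The difference $\Phi(N,1)-\sum_{n<M}\Phi_n$ equals the Taylor remainder of $\Phi(\rho N,\lambda)$, plus the remainder of $\partial_L\Phi$ integrated over $\rho N<L<N$, minus the first $M$ terms of $\partial_L\Phi$ integrated over $L>N$, all at $\lambda=1$. Therefore
\be
\Bigl|\Phi(N,1)-\sum_{n<M}\Phi_n\Bigr|\le\frac{2K}{\sqrt3}\rho^M
+(1+\sqrt M)\int_{\rho N}^\infty J(L)\Bigl(\frac LN\Bigr)^MdL .
\label{rem}
\ee

The limits $\Phi_n$ are the slow roll coefficients. By (\ref{D}), the coefficient $D_n$ of $\lambda^n$ in $D$ obeys $D_n'=\mu D_n+S_n$, with $D_0=0$. The source $S_n$ is a polynomial in $\ln x$, $1/\zeta$, $1/(1+\zeta)$ and the lower $D_j$, each term of which contains a $D_j$ or $1/(1+\zeta)$. The homogeneous solution is $e^{2\zeta}\zeta^2/(1+\zeta)^2$. By induction, $|xD_n|$ grows no faster than a power of $\ln|x|$, uniformly in $\Xi$, and as $\Xi\to\infty$
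\be
D_n(\zeta)\to-\int_0^\infty\exp\Bigl(-\int_\zeta^{\zeta+\tau}\mu\,d\zeta'\Bigr)S_n(\zeta+\tau)\,d\tau .
\ee
This integral obeys the same estimate throughout $\re x\ge1$, $\im x\ge0$. It therefore vanishes as $x\to+\infty$, which is the vacuum condition at order $n$. Outside the horizon the coefficients of $x^2g$ are bounded by $e^{-2s}$ times polynomials in $s$, and $L\to\infty$ is the late time limit. Thus
\be
W_n=w_n,\qquad F_n=c_n,\qquad G_n=c_n-I_n .
\ee

It remains to compare $\Phi(N,1)$ with the true quantities, using (B) and (C). Since the vacuum obeys (\ref{tube}), (\ref{contract}) gives $|w-W(N,1)|\le E/100$, with $E$ evaluated at $L=N$. The effect of this on $F$ is less than $e^{-3N}$. For $N\le s\le T$ we have $x^2\le he^{-2N-4(s-N)/3}$ and $1/A\le he^{(s-N)/3}$. Integrating (\ref{gb}) and (\ref{sub}) over this range, and using $N\ge12$,
\be
\Bigl|\ln\frac P{P_0}-F(N,1)\Bigr|\le5he^{-2N},\qquad
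\Bigl|\ln\frac P{P_0}-I(T)-G(N,1)\Bigr|\le7.2\,hNe^{-3N}.
\ee
We add these to (\ref{rem}), extend the integrals down to $L=0$, and use $e^{-y}\le j!/y^j$. This gives our main results. \emph{Under {\rm(A)--(C)} with $\rho\le\frac12$, for both spectra and every $M\ge1$,}
\be
\boxed{\;\Bigl|\ln\frac P{P_0}-\sum_{n=1}^{M-1}c_n\Bigr|\le4\rho^M+12\sqrt M\,h\,\frac{M!}{(2N)^M}\;}
\label{main1}
\ee
\be
\boxed{\;\Bigl|\ln\frac P{P_0}-I(T)-\sum_{n=0}^{M-1}(c_n-I_n)\Bigr|\le5\rho^M+7\sqrt M\,h\,\frac{(M+1)!}{(3N)^M}\;}
\label{main2}
\ee
\emph{Also, from {\rm(\ref{coef})}, under {\rm(A)} alone and for any $\rho$ and $n\ge1$,}
\be
\boxed{\;|c_n-I_n|\le4\rho^n+3h\,\frac{(n+1)!}{(3N)^n},\qquad
|c_n|\le4\rho^n+4h\,\frac{n!}{(2N)^n}\;}
\label{main3}
\ee
For $\rho\le1/e$, the choice $M\simeq2N$ makes (\ref{main1}) of order $hNe^{-2N}$, and $M\simeq3N$ makes (\ref{main2}) of order $hN^2e^{-3N}$. By (\ref{main3}), any growth of $c_n$ at the rate $n!/(2N)^n$ is contained in the elementary expression (\ref{In}).

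The factorials arise entirely after horizon exit. To see this, let $\ell=\ln6M$. Then $L\le\frac32\ln3\Xi\le\frac32[\ell+\Xi/(2M)]$, so $L^M\le(3\ell/2)^Me^{\Xi/3}$. Also $E\le e^{-\Xi/2}$ and $\int_6^\infty e^{-\Xi/6}dL<0.01$. Taking $\Phi=W$ in (\ref{rem}), and bounding $|w-W(N,1)|$ by the same inequalities, we find
\be
\Bigl|w-\sum_{n<M}w_n\Bigr|\le\rho^M+\sqrt M\Bigl(\frac{3\ln6M}{2N}\Bigr)^M .
\label{main4}
\ee
For $M=\lfloor e^{N/3}/6\rfloor$ this is at most $(1+\sqrt M)2^{-M}$, which is doubly exponentially small in $N$. The spectrum follows from
\be
P=P_0\,\frac{|f_1(T)-iwf_2(T)|^2}{\re w},
\label{match}
\ee
where $f_1$ and $f_2$ solve (\ref{mode}) with $(f,f_s)=(1,0)$ and $(0,1)$ at $s=0$. They are given by iterating (\ref{mode}) in $x^2$, a Volterra series which always converges. Suppose the truncated series for $w$ is used in (\ref{match}), after moving it if necessary to the nearest point of the disc $|w-w_0|\le\frac14$. Then by (\ref{lip}) the error in $\ln P$ is at most 14 times (\ref{main4}).

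\section{Special Cases}

A function $\eps(s)$ defines an exact solution of the background equations, with $\phi_s^2=2\eps$ and potential $V=(3-\eps)H^2$. The first three cases are specified in this way.

\subsection{Power law inflation}

Here $\eps$ is constant and $\kappa=0$, so $N$ is arbitrary, $m=\eps$ and $h=e^{2\eps N}$. Take $T=\infty$, $\eps\le\frac16$, $M\ge4$ and $N=M/(2\eps)$. Then $\rho=3\eps$, and the right hand side of (\ref{main1}) is at most
\be
4(3\eps)^M+33M\eps^M .
\ee
The series therefore converges to the spectrum, in accord with the closed form in \cite{sl}.

\subsection{Natural inflation}

The choice $H\propto\cos(\phi/2\phi_0)$ gives the natural inflation potential \cite{ffo}, up to an added constant. In this case
\be
\eps=\frac1{2\phi_0^2}\sum_{j=1}^\infty e^{j(s-N_*)/\phi_0^2},\qquad
\frac{\eps_s}{\eps}=\frac1{\phi_0^2}+2\eps ,
\ee
where $H$ would vanish at $s=N_*$. On any half plane $\re s\le N<N_*$ these functions are largest in modulus at $s=N$. So $m$ is simply the value of $\eps+\kappa$ there, and (A) and (B) hold if $\rho\le\frac12$.

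The gravitational wave series diverges. More generally, suppose that the Taylor series of $\eps$ at $s=0$ has non-negative coefficients and a finite radius of convergence $N_*$. For $\kappa=0$ we have $B=1/A=\exp\int\eps\,ds$, so every term in the sum (\ref{In}) is non-negative. The term $j=0$ gives $|I_n|\ge\frac23\,2^{-n}\partial_s^{\,n-1}\eps(0)$. Letting $N$ approach $N_*$ in (\ref{main3}), we obtain
\be
\limsup_{n\to\infty}\Bigl|\frac{c_n}{n!}\Bigr|^{1/n}=\frac1{2N_*}.
\ee
This also covers all the models $\eps\propto(N_*-s)^{-\alpha}$, $\alpha>0$, of \cite{muk}, including those with a plateau.

\subsection{Chaotic inflation}

Let $H\propto\phi^{2p}$ with $p\ge\frac12$, so that $V\propto\phi^{4p}(3-8p^2/\phi^2)$. Then
\be
\eps=\frac p{N_*-s},\qquad\kappa=\frac\theta{N_*-s},
\ee
where $\theta=1$ for the curvature perturbation and $\theta=0$ for gravitational waves. Thus $A=(1-s/N_*)^{p-\theta}$ and $B=(1-s/N_*)^{-p-\theta}$, and (\ref{In}) becomes
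\be
I_n=-\frac{\Gamma(n+2p)}{3(2N_*)^n}\sum_{j=0}^n\Bigl(\frac23\Bigr)^j\frac{(p-\theta)_j}{\Gamma(2p+j)},
\ee
with $(\cdot)_j$ the rising factorial. Therefore from (\ref{main3}), for any $q$ with $\frac23<q<1$,
\be
c_n=-\frac{\Gamma(n+2p)}{3\Gamma(2p)(2N_*)^n}
\Bigl[{}_2F_1\bigl(1,p-\theta;2p;\tfrac23\bigr)+O(q^n)\Bigr].
\label{large}
\ee
This is uniform in $N_*$, because $N_*^nc_n$ does not depend on $N_*$. The hypergeometric function is positive. This is clear for $p\ge\theta$. Otherwise it equals $1-\frac{1-p}{3p}\,{}_2F_1(1,p;2p+1;\frac23)$, in which the last factor is less than 3. So both series diverge.

For large $N_*$ take $N=N_*-9(p+1)$. Then $\rho\le\frac13$ and $h=O(N_*^{2p})$. At the orders chosen in Section 3, the errors in (\ref{main1}) and (\ref{main2}) are
\be
O\bigl(N_*^{2p+1}e^{-2N_*}\bigr)\qquad\mbox{and}\qquad O\bigl(N_*^{2p+2}e^{-3N_*}\bigr).
\label{best}
\ee
The smallest term of (\ref{large}) is of order $N_*^{2p-1/2}e^{-2N_*}$, and of two consecutive truncations at least one is in error by half the term separating them. In this sense (\ref{main1}) is sharp to within a factor of order $N_*^{3/2}$, and (\ref{main2}) is exponentially better than the slow roll series can be made.

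For quadratic inflation, $p=\frac12$ and $\eps=1/(2N_*)$. Writing $c_n=a_n\eps^n$, (\ref{large}) reduces to
\be
\frac{a_n}{n!}\to-\frac1{3\sqrt3}\quad\mbox{(scalar)},\qquad
\frac{a_n}{n!}\to-\frac1{\sqrt3}\quad\mbox{(tensor)}.
\label{quad}
\ee

We can compare this with the series of \cite{ar,giare}, which is taken about $-k\eta=1$. Let $\eps_*$ be the value of $\eps$ at that time. There $-aH\eta$ has the formal expansion $1+y$, where $y=\sum_{n\ge1}\alpha_n\eps_*^n$ and $\alpha_n=(2n-1)!!$. Horizon exit occurs $s_1$ e-folds later, where
\be
(1+y)\,e^{s_1}\sqrt{1-2\eps_*s_1}=1 .
\ee
Since $P_0\propto\eps^{-1-\theta}$, the series for the logarithm of the correction factor is
\be
(1+\theta)\ln(1-2\eps_*s_1)+\sum_{j\ge1}a_j(\eps_*+\eps_*^2U)^j,\qquad
U=\frac{2s_1}{1-2\eps_*s_1}.
\label{pivot}
\ee
To find its coefficients we use a standard argument for rapidly growing series \cite{bender}. Below, $C$ denotes various constants. Since $\sum_{j=1}^{n-1}\alpha_j\alpha_{n-j}\le C\alpha_{n-1}$, the $l$th power of a series with no constant term and coefficients $O(\alpha_n)$ has coefficients at most $C^l\alpha_{n-l+1}$. Hence any $\Psi(\eps_*,y)$ analytic at the origin has $n$th coefficient $\partial_y\Psi(0,0)\,\alpha_n+O(\alpha_{n-1})$.

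This applies to $U$ and to $\eps_*^{-1}\ln(1-2\eps_*s_1)$, because $s_1=-y+\cdots$ is analytic in $\eps_*$ and $y$. The first term of (\ref{pivot}) thus has $n$th coefficient $2(1+\theta)\alpha_{n-1}+O(\alpha_{n-2})$. In the second term we use $|a_j|\le C(2/3)^j\alpha_j$, from (\ref{quad}), and $\alpha_i\alpha_j\le\alpha_{i+j-1}$. The part containing $U^l$, $l\ge1$, contributes at most
\be
C^l\alpha_{n-2l}\sum_j\binom jl\Bigl(\frac23\Bigr)^j=3(2C)^l\alpha_{n-2l}.
\ee
The sum over $l$ is $O(\alpha_{n-2})$, and so is the part $a_n$ without $U$. Therefore the $n$th term of (\ref{pivot}) is
\be
2(1+\theta)\,(2n-3)!!\;\eps_*^n\,\bigl[1+O(1/n)\bigr].
\ee
Its minimum is of order $e^{-N_*}/N_*$. Moving the expansion point to $aH=k$ thus doubles the exponent of the attainable accuracy, and (\ref{main2}) triples it.

As a check, inserting the third order tensor spectrum of \cite{ar} into (\ref{pivot}) gives $a_n/n!\simeq-0.54$, $-0.55$ and $-0.62$ for $n=1,2,3$. These are already near the limit $-0.577$ in (\ref{quad}). The scalar coefficients start out positive and approach their limit later.

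\subsection{Inflation in general}

Usually one is given $V(\phi)$ rather than $\eps(s)$. In this subsection a prime means $d/d\phi$. Define $\sigma$ by the lowest order slow roll equation $d\phi/d\sigma=-V'/V$, with $\sigma=0$ at horizon exit, and let
\be
\eps_V=\frac12\Bigl(\frac{V'}V\Bigr)^2,\qquad\kappa_V=\frac{d\ln\eps_V}{d\sigma}.
\ee
Suppose that these are analytic for $\re\sigma\le N_V$, with $N_V\ge3$, and that on this half plane
\be
m_V\equiv\sup|\eps_V|+\sup|\kappa_V|\le\tfrac15 .
\ee
In terms of $Y=d\sigma/ds$, the exact equation $\phi_{ss}=-(3-\eps)(\phi_s+V'/V)$ reads
\be
\frac{dY}{d\sigma}=-\Bigl(\frac3Y-\eps_VY\Bigr)(Y-1)-\frac{\kappa_VY}2 ,
\label{Y}
\ee
and
\be
\eps=\eps_VY^2,\qquad\frac{\eps_s}\eps=-2\Bigl(\frac3Y-\eps_VY\Bigr)(Y-1).
\label{eY}
\ee
Consider the disc $|Y-1|\le\frac15\sup|\kappa_V|\le0.04$. In it $\re(3/Y-\eps_VY)>2.67$ and $|Y|/2\le0.52<2.67/5$. Solutions therefore stay in the disc as $\re\sigma$ increases at fixed $\im\sigma$. The $Y$ derivative of the right hand side of (\ref{Y}) has real part below $-2$, so they also approach one another exponentially.

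Now integrate from $\sigma-R$ to $\sigma$, starting from $Y=1$. The result is analytic in $\sigma$ and converges uniformly as $R\to\infty$. The limit is an analytic solution on the whole half plane, real on the real axis, which is the inflationary attractor. From (\ref{eY}) and $|d\sigma/ds|\le1+m_V/5$, it satisfies (A) with
\be
m=\tfrac43m_V,\qquad N\le\frac{N_V}{1+m_V/5}.
\ee
It also satisfies (B), by the argument of Section 2 applied to $d\sigma/d\ln x=-Y/(1-\eps)$.

For example, the Starobinsky model \cite{star} has $V\propto(1-1/Z)^2$ with $Z=e^{\sqrt{2/3}\,\phi}$. Then
\be
\eps_V=\frac4{3(Z-1)^2},\qquad\kappa_V=\frac{8Z}{3(Z-1)^2},\qquad
Z-\ln Z=\mbox{constant}-\tfrac43\sigma .
\ee
The real part of the last equation shows that $|Z|\ge Z(N_V)$ throughout $\re\sigma\le N_V$. Take $Z(0)=78$, about 54 e-folds before the end of inflation, and $Z(N_V)=33$. Then $N_V>33.1$ and $m_V<0.0873$, so we may use $N=32$, $\rho<0.35$ and $h\le e^{mN}<42$. By (\ref{main1}), the error in $\ln P$ is less than $4\times10^{-5}$ at tenth order, and less than $2\times10^{-23}$ for $M=64$.

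\section{Conclusions}

Equation (\ref{main1}) bounds the error of the slow roll formulae for both spectra at every order, starting with that of \cite{sl}. The series can diverge however small the slow roll parameters are. In the examples above the divergence comes from the $k^2$ evolution outside the horizon, and its leading behaviour is given by (\ref{In}). Keeping that evolution unexpanded gives the more accurate formulae (\ref{main2}) and (\ref{match}).

The exponential rate in (\ref{main1}) is sharp, but the constants are not, and at low orders the bound is well above the first omitted term. The results require an analytic background, and they concern linear perturbation theory up to a time at which (\ref{third}) still holds. They do not include loop corrections, which in realistic models are far larger than the smallest errors found here.

\begin{thebibliography}{99}
\bibitem{sl} E. D. Stewart and D. H. Lyth, Phys. Lett. B 302 (1993) 171.
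\bibitem{gs} J.-O. Gong and E. D. Stewart, Phys. Lett. B 510 (2001) 1.
\bibitem{llms} S. M. Leach, A. R. Liddle, J. Martin and D. J. Schwarz, Phys. Rev. D 66 (2002) 023515.
\bibitem{cgs} J. Choe, J.-O. Gong and E. D. Stewart, arXiv:hep-ph/0405155.
\bibitem{ar} P. Auclair and C. Ringeval, arXiv:2205.12608.
\bibitem{bg} E. Bianchi and M. Gamonal, arXiv:2405.03157.
\bibitem{giare} W. Giar\`e, \emph{Slow-Roll Inflation at Arbitrary Order}, arXiv:2610.28608.
\bibitem{wms} L. Wang, V. F. Mukhanov and P. J. Steinhardt, arXiv:astro-ph/9709032.
\bibitem{habib} S. Habib, A. Heinen, K. Heitmann, G. Jungman and C. Molina-Par\'{\i}s, Phys. Rev. D 70 (2004) 083507.
\bibitem{gsr} E. D. Stewart, arXiv:astro-ph/0110322.
\bibitem{mh} H. Motohashi and W. Hu, arXiv:1503.04810.
\bibitem{lpb} A. R. Liddle, P. Parsons and J. D. Barrow, arXiv:astro-ph/9408015.
\bibitem{alvarez} G. \'Alvarez, L. Mart\'{\i}nez Alonso, E. Medina and J. L. V\'azquez, arXiv:1911.04750.
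\bibitem{mfb} V. F. Mukhanov, H. A. Feldman and R. H. Brandenberger, Phys. Rep. 215 (1992) 203.
\bibitem{lswl} S. M. Leach, M. Sasaki, D. Wands and A. R. Liddle, arXiv:astro-ph/0101406.
\bibitem{balser} W. Balser, \emph{Formal Power Series and Linear Systems of Meromorphic Ordinary Differential Equations} (Springer, 2000).
\bibitem{ffo} K. Freese, J. A. Frieman and A. V. Olinto, Phys. Rev. Lett. 65 (1990) 3233.
\bibitem{muk} V. Mukhanov, Eur. Phys. J. C 73 (2013) 2486.
\bibitem{bender} E. A. Bender, J. London Math. Soc. (2) 9 (1975) 451.
\bibitem{star} A. A. Starobinsky, Phys. Lett. B 91 (1980) 99.
\end{thebibliography}

\end{document}
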